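# Sharp Validity Thresholds for Geodesic Matérn Covariance Functions on Positive Definite Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

A natural covariance model for inputs that are $d\times d$ positive definite matrices evaluates the Matérn function at the affine-invariant distance. This model is positive definite only below a critical length-scale. The critical value has not been known for any $d\ge2$, and neither has its order of magnitude in $d$. We show that for $d=2$ it equals $4\sqrt\nu$ exactly when the smoothness $\nu$ is at most one, which includes the exponential kernel. We then show that it is asymptotic to $2\pi\sqrt\nu/\{\nu+d(d+1)/4\}$ whenever $\nu+d\to\infty$. For fixed smoothness this is $8\pi\sqrt\nu/d^2$, whereas the best earlier bound was one-sided and of order $1/d$. We also determine the valid length-scales on every real hyperbolic space for $\nu\le3/2$. The proofs write the Matérn function as a scale mixture. Its Gaussian components have positive spherical transforms on a band of frequencies, and the threshold is reached when the dominant components leave that band.

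## 1 Introduction

Gaussian process prediction requires a covariance function whose Gram matrices are all positive semidefinite. We call a function $f$ *valid* on a metric space if the kernel $f(\mathrm{dist}(x,y))$ has this property. On Euclidean spaces the standard model (Stein, 1999) is the Matérn function $r\mapsto M_\nu(ar)$, where
$$
M_\nu(z)=\frac{2^{1-\nu}}{\Gamma(\nu)}z^\nu K_\nu(z).
$$
Here $K_\nu$ is the modified Bessel function of the second kind, $\nu>0$ is the smoothness, and $\ell=\sqrt{2\nu}/a$ is the length-scale. Two special cases are $M_{1/2}(z)=e^{-z}$ and $M_{3/2}(z)=(1+z)e^{-z}$. As $z\to\infty$, $M_\nu(z)$ is asymptotic to a positive multiple of $z^{\nu-1/2}e^{-z}$.

In many applications the inputs are themselves covariance matrices, as with diffusion tensors and image descriptors (Jayasumana et al., 2013). The cone $\mathcal P_d$ of real positive definite matrices of order $d$ carries the affine-invariant distance
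$$
D(A,B)=\big|\log(A^{-1/2}BA^{-1/2})\big|,
$$
where $|\cdot|$ is the Frobenius norm. This distance does not depend on the coordinates in which the underlying variables are recorded. One would therefore like to know when $M_\nu(aD)$ is a covariance function.

The answer depends on the geometry. On spheres the Matérn function is valid exactly for $\nu\le1/2$ (Gneiting, 2013). On real hyperbolic spaces the exponential function is valid at every scale (Faraut and Harzallah, 1974). The geodesic Gaussian kernel can be valid at all scales only on a flat manifold (Feragen et al., 2015), and Da Costa et al. (2025) study it on symmetric spaces through the spherical transform. Valid kernels on $\mathcal P_d$ have been built from determinants (Sra, 2016) and from the Laplace–Beltrami operator (Azangulov et al., 2024), but these are not in general functions of $D$.

The closest earlier work is Li (2026). It shows that for $d\ge2$ the valid length-scales on $\mathcal P_d$ form an interval $(0,L_d(\nu)]$, possibly empty, and that
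$$
\sqrt2\le L_2(1/2)\le2\sqrt2,\qquad 0<L_2(\nu)\le4\sqrt\nu,\qquad L_d(\nu)\le\frac{8\sqrt\nu}{d-2}\quad(d\ge3).
$$
That paper leaves open the exact critical length-scale in order two, and the existence of valid length-scales for $d\ge3$.

In this paper we prove that $L_2(\nu)=4\sqrt\nu$ if and only if $\nu\le1$, and we give an explicit necessary and sufficient condition in order two for every $\nu$. Our main result is the sharp law
$$
L_d(\nu)\sim\frac{2\pi\sqrt\nu}{\nu+d(d+1)/4},\qquad \nu+d\to\infty,\quad d\ge2. \tag{1}
$$
In particular, $\exp(-aD)$ is a covariance function on $\mathcal P_2$ exactly when $a\ge1/(2\sqrt2)$. On $\mathcal P_d$ its threshold is asymptotic to $d^2/(4\sqrt2\,\pi)$.

Section 2 sets out the mixture representations and the spectral criterion for validity. Section 3 states the results, first in order two and then in arbitrary order. Section 4 discusses what remains open. The proofs are collected in the Supplementary Material, which follows the references.

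## 2 The Geodesic Matérn Class as a Scale Mixture

Let $g_s(r)=\exp\{-r^2/(4s)\}$. The classical integral for $K_\nu$ gives
$$
M_\nu(ar)=\frac{a^{2\nu}}{\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-a^2s}g_s(r)\,ds. \tag{2}
$$
For $\mu>\nu$, a gamma variable of shape $\nu$ is the product of a gamma variable of shape $\mu$ and an independent beta variable. Hence
$$
M_\nu(ar)=E\,M_\mu\big(ar/\sqrt{U}\big),\qquad U\sim\mathrm{Beta}(\nu,\mu-\nu). \tag{3}
$$
Mixing a Matérn function over its range preserves validity, a fact used by Ma and Bhadra (2023) to construct covariances on Euclidean spaces. The useful feature of (3) is that it involves only shorter ranges.

The following lemma is contained in the proof of Theorem 2 of Li (2026).

**Lemma 1.** *Let $\mathbb Y$ be a metric space, and give $\mathbb R\times\mathbb Y$ the Pythagorean product distance. Then $M_\nu(a\,\cdot)$ is valid on $\mathbb R\times\mathbb Y$ if and only if $M_{\nu+1/2}(b\,\cdot)$ is valid on $\mathbb Y$ for every $b\ge a$.*

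The cone $\mathcal P_d$ is the product of a line and the space $\mathcal P_d^1$ of matrices with determinant one. Validity on $\mathcal P_d$ therefore persists when $a$ increases. It is also preserved by pointwise limits. We define
$$
a_d(\nu)=\inf\{a>0:\ M_\nu(a\,\cdot)\text{ is valid on }\mathcal P_d\},
$$
so that $L_d(\nu)=\sqrt{2\nu}/a_d(\nu)$. By (3), $a_d(\nu)$ is nondecreasing in $\nu$. We write $\mathbb H^n$ for real hyperbolic space of curvature $-1$. The space $\mathcal P_2^1$ is $\mathbb H^2$ with distances multiplied by $\sqrt2$.

On these spaces the spherical transform plays the role of the spectral density (Helgason, 1994). On $\mathbb H^n$, put $\rho=(n-1)/2$. For real $\lambda$, let $\varphi_\lambda$ be the regular solution of
$$
\varphi''+2\rho\coth r\,\varphi'+(\lambda^2+\rho^2)\varphi=0,\qquad\varphi(0)=1,
$$
and set
$$
\hat f(\lambda)=\int_0^\infty f(r)\varphi_\lambda(r)\sinh^{2\rho}r\,dr .
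$$
We use the standard bound $|\varphi_\lambda(r)|\le\varphi_0(r)\le C(1+r)e^{-\rho r}$.

On $\mathcal P_d$, let $\Delta_j(P)$ be the $j$th leading principal minor of $P$, with $\Delta_0=1$. For $\lambda\in\mathbb R^d$ the spherical function is (Faraut and Korányi, 1994, Chapter XIV)
$$
\varphi_\lambda(P)=E_O\prod_{j=1}^d\left\{\frac{\Delta_j(OPO^\top)}{\Delta_{j-1}(OPO^\top)}\right\}^{i\lambda_j-\delta_j},\qquad \delta_j=\frac{d+1-2j}4, \tag{4}
$$
where $O$ is a Haar distributed orthogonal matrix. Let $\mathcal V$ be the Euclidean space of real symmetric matrices, of dimension $N=d(d+1)/2$. For a symmetric matrix $X$ with eigenvalues $x_i$, put
$$
J(X)=\prod_{i<j}S(x_i-x_j),\qquad S(u)=\frac{\sinh(u/2)}{u/2}.
$$
In the coordinates $P=e^X$ the Riemannian volume is $J(X)\,dX$, and
$$
\hat f(\lambda)=\int_{\mathcal V}f(|X|)\,\varphi_\lambda(e^X)J(X)\,dX .
$$

The next lemma is a standard form of Godement's theorem; compare Da Costa et al. (2025).

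**Lemma 2.** *On $\mathbb H^n$ or $\mathcal P_d$, let $f$ be continuous and suppose that the integral defining $\hat f(0)$ converges absolutely. Then $f$ is valid if and only if $\hat f(\lambda)\ge0$ for all real $\lambda$.*

## 3 Validity Thresholds of the Geodesic Matérn Class

### 3.1 Hyperbolic Spaces and Matrices of Order Two

We begin with the transform of the exponential function. Formulas of this type are classical, and we include a short proof.

**Proposition 1.** *On $\mathbb H^n$, $n\ge2$, the transform of $e^{-qr}$ for $\operatorname{Re}q>\rho$ is $qG(q,\lambda)$, where*
$$
G(q,\lambda)=\frac{\Gamma(n)}{2^{n+1}}\prod_\pm\frac{\Gamma\{(q-\rho\pm i\lambda)/2\}}{\Gamma\{(q+\rho+2\pm i\lambda)/2\}}. \tag{5}
$$

One differentiation of (5) treats the smoothness $3/2$, and the mixture (3) then treats all smaller values.

**Theorem 1.** *Let $n\ge2$ and $\rho=(n-1)/2$.*

*(a) If $1/2<\nu\le3/2$, then $M_\nu(\kappa\,\cdot)$ is valid on $\mathbb H^n$ if and only if $\kappa\ge\rho$.*

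*(b) If $\nu>3/2$, there is $\varepsilon_0>0$ such that $M_\nu(\kappa\,\cdot)$ is not valid on $\mathbb H^n$ for $\rho<\kappa<\rho+\varepsilon_0$.*

**Remark 1.** The necessity of $\kappa\ge\rho$ is due to Li (2026). For $\nu\le1/2$ every $\kappa$ is valid, by Faraut and Harzallah (1974) and (3). Theorem 1 thus completes the classification for $\nu\le3/2$.

Combining Theorem 1 with Lemma 1 gives the threshold in order two.

**Theorem 2.** *If $0<\nu\le1$, then $a_2(\nu)=1/(2\sqrt2)$, that is, $L_2(\nu)=4\sqrt\nu$. If $\nu>1$, then $L_2(\nu)<4\sqrt\nu$.*

For larger smoothness we use an exact formula for the Gaussian components. Define
$$
c(\lambda)=\frac{\Gamma(i\lambda)}{\sqrt\pi\,\Gamma(\frac12+i\lambda)},\qquad
A(\xi,\lambda)=\xi\sinh(\pi\xi)\prod_\pm\Big|\Gamma\Big(-\frac14+\frac{i(\lambda\pm\xi)}2\Big)\Big|^2 .
$$

**Proposition 2.** *On $\mathbb H^2$, for all $t>0$ and $\lambda>0$,*
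$$
\hat g_t(\lambda)=2\sqrt{\pi t}\,\operatorname{Re}\big\{c(\lambda)e^{t(1/2+i\lambda)^2}\big\}-\frac{\sqrt t}{8\pi^{5/2}}\int_0^\infty e^{-t\xi^2}A(\xi,\lambda)\,d\xi. \tag{6}
$$
*Consequently there are absolute constants $c_1,c_2>0$ such that, for $\lambda\ge1$,*
$$
\frac{\hat g_t(\lambda)}{\sqrt t}\le c_1e^{-t(\lambda^2-1/4)}-c_2\lambda^{-3}\int_1^\lambda e^{-t\xi^2-\pi(\lambda-\xi)}\,d\xi. \tag{7}
$$

**Corollary 1.** *For every $\nu>0$, the function $M_\nu(a\,\cdot)$ is valid on $\mathcal P_2$ if and only if $a\ge1/(2\sqrt2)$ and, for all $\kappa>\sqrt2a$ and $\lambda>0$,*
$$
16\pi^3\operatorname{Re}\frac{c(\lambda)}{\{\kappa^2-(\frac12+i\lambda)^2\}^{\nu+1}}\ \ge\ \int_0^\infty\frac{A(\xi,\lambda)}{(\kappa^2+\xi^2)^{\nu+1}}\,d\xi ,
$$
*where the power is the principal one.*

The second term of (6) has a fixed sign. Informally, (7) says that a Gaussian mixture can be valid on $\mathbb H^2$ only if its Euclidean spectral density never falls faster than $e^{-\pi\xi}$ over a long interval. This obstruction turns out to determine the asymptotic threshold in every order.

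### 3.2 The Gaussian Components in Arbitrary Order

For $X\in\mathcal V$, let $X_k$ be its leading $k\times k$ block, with eigenvalues $x^{(k)}_1\ge\dots\ge x^{(k)}_k$. Define
$$
B(X)=\prod_{k=2}^d\Big\{J(X_k)\prod_{i\le k,\ j\le k-1}S\big(x^{(k)}_i-x^{(k-1)}_j\big)^{-1/2}\Big\}. \tag{8}
$$
We write $\Lambda=\operatorname{diag}(\lambda)$ and $\langle\cdot,\cdot\rangle$ for the trace inner product.

**Proposition 3.** *We have $B\ge1$. On $\mathcal P_d$,*
$$
\hat g_s(\lambda)=\int_{\mathcal V}e^{-|X|^2/(4s)+i\langle\Lambda,X\rangle}B(X)\,dX. \tag{9}
$$

**Remark 2.** Duistermaat (1984) showed that an amplitude with this property exists on general noncompact symmetric spaces. Integrals over interlacing arrays for the spherical functions appear in Sawyer (1997) and Borodin and Gorin (2015). What we add is an analytic continuation of the explicit amplitude (8), with bounds that track $d$.

Put $\gamma_{d,s}(\lambda)=(4\pi s)^{-N/2}\hat g_s(\lambda)$. In a flat space this would equal $e^{-s|\lambda|^2}$.

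**Proposition 4.** *Fix $0<R<\sqrt2\,\pi$ and $K>0$. There are constants $C$ and $s_0>0$, depending only on $R$ and $K$, such that the following hold for all $d\ge1$.*

*(a) If $s\le s_0$, $sd^2\le K$ and $2s|\lambda|\le R$, then $\gamma_{d,s}(\lambda)\ge\exp(-s|\lambda|^2-Cd)$.*

*(b) For all $s>0$ and all $\lambda$,*
$$
|\gamma_{d,s}(\lambda)|\le\exp\{-Q_\lambda(s)+Cd^{3/2}+Cd^{7/2}s\},\qquad Q_\lambda(s)=\max_{0\le y\le R}\Big(y|\lambda|-\frac{y^2}{4s}\Big).
$$

Part (a) fixes the sign of an oscillatory integral in about $d^2/2$ variables, whose normalized value can be exponentially small in $d^2$. The radius $\sqrt2\,\pi$ is the smallest norm of a diagonal matrix with two entries differing by $2\pi$, and $2\pi i$ is the first zero of $S$.

### 3.3 Sharp Asymptotics of the Threshold

**Theorem 3.** *Let $p=\nu+d(d+1)/4$. For every $\varepsilon>0$ there is $p_0$ such that, for all $d\ge2$ and $\nu>0$ with $p\ge p_0$,*
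$$
(1-\varepsilon)\frac{p}{\sqrt2\,\pi}\le a_d(\nu)\le(1+\varepsilon)\frac{p}{\sqrt2\,\pi}.
$$

This is (1). The constant has a simple interpretation. In a flat space of dimension $N$ the Matérn spectral density is proportional to $(a^2+|\lambda|^2)^{-p}$, and its steepest logarithmic slope is $p/a$. To first order, the model is valid on $\mathcal P_d$ exactly when this slope is below $\sqrt2\,\pi$.

**Remark 3.** Since $a_d(\nu)$ is nondecreasing in $\nu$, Theorem 3 also implies that $a_d(\nu)$ is finite for all $d$ and $\nu$.

**Example 1.** The matrices $I$ and $\operatorname{diag}(2,1,\dots,1)$ are at distance $\log2$ in every order. For fixed $\nu$, the largest correlation that a valid geodesic Matérn model can assign to them is
$$
\exp\Big\{-\Big(\frac{\log2}{4\sqrt2\,\pi}+o(1)\Big)d^2\Big\},\qquad d\to\infty.
$$
In high order, validity therefore forces inputs that differ in a single variance to be almost uncorrelated.

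## 4 Concluding Remarks

We have found the critical length-scale of the geodesic Matérn model exactly for $d=2$ and $\nu\le1$, and to first order whenever the smoothness or the matrix order is large. For $d=2$ and $\nu>1$, Corollary 1 characterizes the threshold but does not give a closed form. For fixed $d\ge3$ and fixed $\nu$ the exact value remains unknown, and we have not made the constant $p_0$ in Theorem 3 explicit. The exponential kernel on $\mathcal P_3$, the space of diffusion tensors, is a natural next case.

---

# Supplementary Material

Section S.1 contains two lemmas on the amplitude $B$. Section S.2 proves the statements of the main text in order. Constants $C$ may change from line to line.

## S.1 Ancillary Results

For a complex symmetric $d\times d$ matrix $Z$ with leading blocks $Z_k$, put
$$
T_k(t)=\operatorname{tr}e^{itZ_k},\qquad T_0=0,\qquad \tau_k=T_k-T_{k-1},\qquad w(t)=\frac{2}{t(e^{2\pi t}-1)}.
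$$
Define $F=F_1+F_2$ by
$$
F_1(Z)=\frac14\int_0^\infty\{d^2-T_d(t)T_d(-t)\}w(t)\,dt,\qquad
F_2(Z)=\frac14\sum_{k=1}^d\int_0^\infty\{1-\tau_k(t)\tau_k(-t)\}w(t)\,dt .
$$

**Lemma 3.** *Consider $Z=X+iY$ with $X\in\mathcal V$ and $Y$ real diagonal, $|Y|<\sqrt2\,\pi$. The integrals converge and are holomorphic in the diagonal entries of $Z$. Moreover*
$$
B(X)=e^{F(X)},\qquad F(-Z)=F(Z),\qquad F(\bar Z)=\overline{F(Z)}.
$$
*If $|Y|\le R<\sqrt2\,\pi$, then, with derivatives taken in $X$ and with $C$ depending only on $R$,*
$$
|F_1|\le Cd|Z|^2,\qquad|\nabla F_1|\le Cd|Z|,\qquad\|\nabla^2F_1\|_{\rm op}\le Cd, \tag{S.1}
$$
$$
|F_2|\le C|X|^2,\qquad|\nabla F_2|\le C(d+|X|^2)|X|,\qquad\|\nabla^2F_2\|_{\rm op}\le C(d+|X|^2), \tag{S.2}
$$
$$
|F|\le Cd^{3/2}|Z|. \tag{S.3}
$$

*Proof.* **The identity on $\mathcal V$.** We have $S(u)=\prod_{m\ge1}\{1+u^2/(2\pi m)^2\}$ and
$$
\log(1+u^2/b^2)=2\int_0^\infty(1-\cos tu)e^{-bt}\,\frac{dt}t .
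$$
Hence $\log S(u)=\int_0^\infty(1-\cos tu)w(t)\,dt$. Substituting in (8) gives
$$
\log B(X)=\frac12\int_0^\infty\sum_{k=1}^d\big\{k-|T_k|^2+\operatorname{Re}(T_k\overline{T_{k-1}})\big\}w\,dt .
$$
Now $2\sum_k\{|T_k|^2-\operatorname{Re}(T_k\overline{T_{k-1}})\}=|T_d|^2+\sum_k|\tau_k|^2$ and $2\sum_kk=d^2+d$. Thus $\log B=F$ on $\mathcal V$. The two symmetries follow directly from the definitions.

**Matrix exponentials.** Let $y_+=\max(0,\max_jY_{jj})$ and $y_-=\max(0,-\min_jY_{jj})$. Then $y_++y_-\le\sqrt2R<2\pi$. Put $e(t)=e^{ty_-}$ for $t\ge0$ and $e(t)=e^{|t|y_+}$ for $t<0$, and let $m(t)=e(t)e(-t)\ge1$. For some $\alpha>0$ depending only on $R$,
$$
m(t)w(t)\le Ct^{-2}e^{-\alpha t},\qquad t>0. \tag{S.4}
$$

The Hermitian part of $iZ$ is $-Y$, so $\|e^{itZ}\|_{\rm op}\le e(t)$. The same bound holds for leading blocks, for $\theta Z$ with $0\le\theta\le1$, and after any change of the real part $X$. Duhamel's formula gives
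$$
\partial_H\operatorname{tr}e^{itZ}=it\operatorname{tr}(He^{itZ}),\qquad
|\partial_H\partial_{H'}\operatorname{tr}e^{itZ}|\le t^2e(t)|H||H'|. \tag{S.5}
$$
For two such matrices $Z,Z'$ it also gives
$$
\|e^{itZ}-e^{itZ'}\|\le|t|e(t)\|Z-Z'\|, \tag{S.6}
$$
in both the trace norm and the Frobenius norm.

**Bounds for $F_1$.** Let $I_0=d^2-T_d(t)T_d(-t)$. We have $|T_d|\le d\,e(t)$ and $|\partial_HT_d|\le\sqrt d\,|t|e(t)|H|$. By (S.5), the second derivative of $I_0$, in complex directions as well as real ones, has norm at most $4dt^2m(t)$. Both $I_0$ and its first derivative vanish at $Z=0$. Taylor's formula along $\theta Z$, together with the trivial bound, yields
$$
|\nabla I_0|\le4dt^2m(t)|Z|,\qquad |I_0|\le2m(t)\min(dt^2|Z|^2,\ d^2). \tag{S.7}
$$
Integrating with (S.4) proves (S.1).

**Bounds for $F_2$.** Write $Z_k=Z_k^0+V_k$, where $Z_k^0=Z_{k-1}\oplus Z_{kk}$. The matrix $V_k$ is real and has rank at most two. With $v_k=|V_k|$, we have $\sum_kv_k^2\le|X|^2$. Set
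$$
\epsilon_k(t)=\tau_k(t)-e^{itZ_{kk}}=\operatorname{tr}\big(e^{itZ_k}-e^{itZ_k^0}\big).
$$
By (S.6) in the trace norm, $|\epsilon_k(t)|\le\sqrt2|t|v_ke(t)$. Since $e^{itZ_k^0}$ is block diagonal, $\operatorname{tr}(V_ke^{itZ_k^0})=0$, and (S.5) also gives $|\epsilon_k(t)|\le t^2v_k^2e(t)/2$.

Let $I_k=1-\tau_k(t)\tau_k(-t)$. Expand the product, using the second bound for the terms linear in $\epsilon_k$ and the first bound for the quadratic term. Together with $|\tau_k|\le2d\,e(t)$, this gives
$$
|I_k|\le5m(t)\min(t^2v_k^2,\ d^2). \tag{S.8}
$$
The first bound in (S.2) follows from (S.4).

Next, $\partial_H\tau_k=it\operatorname{tr}\{H_k(e^{itZ_k}-e^{itZ_{k-1}}\oplus0)\}$. Therefore (S.5) and (S.6) give
$$
|\tau_k|\le(1+\sqrt2|t|v_k)e(t),\qquad|\nabla\tau_k|\le|t|(1+|t|v_k)e(t),\qquad\|\nabla^2\tau_k\|_{\rm op}\le2t^2e(t).
$$
Hence $\|\nabla^2I_k\|_{\rm op}\le Ct^2(1+t^2v_k^2)m(t)$. By (S.8), $\nabla I_k=0$ at $X=0$, so $|\nabla I_k|$ is at most $|X|$ times the same bound. Summing over $k$ and integrating with (S.4) completes (S.2). These dominations also justify differentiation under the integrals and prove holomorphy.

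**The linear bound.** We have $\int_0^\infty\min(b^2t^2,d^2)t^{-2}dt=2bd$. Apply this to (S.7) and (S.8), and use $\sum_kv_k\le\sqrt d\,|X|$. This proves (S.3). ∎

The next lemma applies the second order Poincaré method of Chatterjee (2009) to a complex-valued function.

**Lemma 4.** *Fix $R<\sqrt2\,\pi$ and $K>0$, and let $\Xi$ be a standard Gaussian vector in $\mathcal V$. There are $C$ and $s_0>0$, depending only on $R$ and $K$, with the following property. If $s\le s_0$, $sd^2\le K$, and $Y$ is real diagonal with $|Y|\le R$, then $E\exp F(\sqrt{2s}\,\Xi+iY)$ is real and at least $e^{-Cd}$.*

*Proof.* Put $X=\sqrt{2s}\,\Xi$, $f_j(\Xi)=F_j(X+iY)$, $f=f_1+f_2$ and $h=f-Ef$. For each fixed $b>0$ and all sufficiently small $s_0$,
$$
Ee^{b|X|^2}=(1-4bs)^{-N/2}\le e^{4bK}. \tag{S.9}
$$
In particular, every moment of $|X|$ is bounded uniformly in $d$ and $s$. Lemma 3 and $sd^2\le K$ give
$$
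|Ef|\le Cd,\qquad|\nabla f|\le C(1+|X|^3),\qquad\|\nabla^2f\|_{\rm op}\le Csd(1+|X|^2), \tag{S.10}
$$
where derivatives are now taken in $\Xi$. They also give $|\nabla f_1|^2\le C(1+|X|^2)$ and $|f_2|\le C|X|^2$.

The Maurey–Pisier inequality (Pisier, 1986) states that $Ee^{u-Eu}\le E\exp(\pi^2|\nabla u|^2/8)$ for a smooth real function $u$ of a standard Gaussian vector. Apply it to $u=\pm4\operatorname{Re}f_1$, and bound $f_2$ directly. The Cauchy–Schwarz inequality and (S.9) then give
$$
Ee^{2|\operatorname{Re}h|}\le C. \tag{S.11}
$$

Let $\Xi'$ be an independent copy of $\Xi$. With the bilinear dot product, define
$$
W=\nabla f(\Xi)\cdot\int_0^1E\big\{\nabla f(u\Xi+\sqrt{1-u^2}\,\Xi')\mid\Xi\big\}\,du .
$$
Gaussian integration by parts gives
$$
EW=Eh^2=:\omega,\qquad E(he^{\theta h})=\theta E(We^{\theta h}).
$$
The required integrability follows from (S.3) and (S.10). Each term of $\nabla W$ is a Hessian of $f$ applied to a gradient of $f$, with both evaluated at standard Gaussian points. Hence (S.10), Hölder's inequality and the Gaussian Poincaré inequality imply
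$$
|\omega|\le C,\qquad E|W-\omega|^2\le E|\nabla W|^2\le C(sd)^2. \tag{S.12}
$$

The symmetries in Lemma 3 show that $f(-\Xi)=\overline{f(\Xi)}$. Thus $Ef$, $\omega$ and $\chi(\theta)=Ee^{\theta h}$ are real. For $0\le\theta\le1$, (S.11) and (S.12) give
$$
|\chi'(\theta)-\theta\omega\chi(\theta)|=\theta\,\big|E\{(W-\omega)e^{\theta h}\}\big|\le Csd .
$$
Since $\chi(0)=1$ and $|\omega|\le C$, it follows that $\chi(1)\ge e^{\omega/2}(1-Csd)$. Now $sd\le\sqrt{Ks_0}$, so $\chi(1)$ is bounded below by a positive constant when $s_0$ is small. Finally $Ee^f=e^{Ef}\chi(1)\ge e^{-Cd}$. ∎

## S.2 Technical Proofs

### S.2.1 Proof of Lemma 1

By (2) and the Gaussian Fourier integral,
$$
\int_{\mathbb R}e^{-i\xi u}M_\nu\big(a\sqrt{u^2+r^2}\big)\,du=C(a^2+\xi^2)^{-\nu-1/2}M_{\nu+1/2}\big(\sqrt{a^2+\xi^2}\,r\big),
$$
with $C>0$ independent of $\xi$ and $r$. Fourier inversion proves sufficiency.

For necessity, fix finitely many points of $\mathbb Y$, with mutual distances $r_{jk}$, and real weights $c_j$. The function $u\mapsto\sum_{j,k}c_jc_kM_\nu\{a(u^2+r_{jk}^2)^{1/2}\}$ is integrable and positive definite on $\mathbb R$. Its Fourier transform is therefore nonnegative at every $\xi$. ∎

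### S.2.2 Proof of Lemma 2

Suppose first that $f$ has compact support. By the Plancherel theorem (Helgason, 1994, Chapter III), the integral operator with kernel $f(\mathrm{dist}(x,y))$ is unitarily equivalent to multiplication by a positive multiple of $\hat f$. The equivalence does not depend on $f$, and the Plancherel measure has full support. For $\mathcal P_d$ one also takes the ordinary Fourier transform on the line factor.

For general $f$, the transforms of its truncations converge uniformly to the bounded continuous function $\hat f$, because $|\varphi_\lambda|\le\varphi_0$. So the same description holds for the quadratic form of the kernel on compactly supported continuous functions. These are dense in $L^2$, so the form is nonnegative exactly when $\hat f\ge0$. Since the kernel is continuous, the form is nonnegative exactly when $f$ is valid. ∎

### S.2.3 Proof of Proposition 1

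Fix $\lambda$, and for real $q>\rho$ let $qG_0(q)$ be the transform of $e^{-qr}$. The function $u=e^{-qr}/q-e^{-(q+2)r}/(q+2)$ has $u'=-2e^{-(q+1)r}\sinh r$. Hence
$$
u''+2\rho\coth r\,u'=(q-2\rho)e^{-qr}-(q+2+2\rho)e^{-(q+2)r}.
$$
Integrate against $\varphi_\lambda\sinh^{2\rho}r$ and use Green's identity. The differential equation gives $\varphi_\lambda'\sinh^{2\rho}r=O\{(1+r)e^{\rho r}\}$, so the boundary terms vanish. We obtain
$$
\{(q-\rho)^2+\lambda^2\}G_0(q)=\{(q+\rho+2)^2+\lambda^2\}G_0(q+2).
$$
The right side of (5) satisfies the same recursion. Both functions are asymptotic to $\Gamma(n)q^{-n-1}$ as $q\to\infty$. Their ratio has period two and tends to one, so it equals one. Analytic continuation gives the result for $\operatorname{Re}q>\rho$. ∎

### S.2.4 Proof of Theorem 1

**Sufficiency in (a).** For $\kappa>\rho$, the transform of $(1+\kappa r)e^{-\kappa r}$ is $-\kappa^2\partial_qG(\kappa,\lambda)$. Put $z=(\kappa-\rho+i\lambda)/2$ and let $\psi=\Gamma'/\Gamma$. Then $G(\kappa,\lambda)>0$ and
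$$
-\partial_q\log G(\kappa,\lambda)=\operatorname{Re}\{\psi(z+\rho+1)-\psi(z)\}=\operatorname{Re}\frac1z+\int_1^{\rho+1}\operatorname{Re}\psi'(z+u)\,du .
$$
The reflection formula gives $\operatorname{Re}\psi'(\frac12+iv)=\pi^2/(2\cosh^2\pi v)>0$. Also $\psi'$ tends to zero at infinity in the half-plane with real part at least $1/2$. By the minimum principle, $\operatorname{Re}\psi'\ge0$ on that half-plane. The transform is therefore positive, and $M_{3/2}(\kappa\,\cdot)$ is valid by Lemma 2. A pointwise limit covers $\kappa=\rho$, and (3) covers $\nu<3/2$.

**Necessity of $\kappa\ge\rho$ for every $\nu>1/2$.** We recall the argument of Li (2026). Suppose that $f=M_\nu(\kappa\,\cdot)$ is valid and $\kappa<\rho$. Let $x,x'$ be independent uniform points on a sphere of radius $r\ge1$, at angle $\Theta$ and distance $r'$. Apply the Cauchy–Schwarz inequality to the field at the center and its average over the sphere. This gives $f(r)^2\le Ef(r')$.

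We have $\sinh(r'/2)=\sinh r\sin(\Theta/2)$, so $r'\le2r$ and $e^{r'/2}\ge\frac12e^r\sin(\Theta/2)$. Consequently
$$
Ef(r')\le Cr^{\nu-1/2}e^{-2\kappa r}E\sin^{-2\kappa}(\Theta/2).
$$
The density of $\Theta$ is proportional to $\sin^{n-2}\Theta$, and $2\kappa<n-1$, so the expectation is finite. But $f(r)^2$ has exact order $r^{2\nu-1}e^{-2\kappa r}$. Letting $r\to\infty$ gives a contradiction.

**Part (b).** Mehler's integral (Koornwinder, 1984) states that $\varphi_\lambda(r)$ is a positive constant times
$$
(\sinh r)^{2-n}\int_0^r(\cosh r-\cosh v)^{(n-3)/2}\cos\lambda v\,dv .
$$
The integral $\int_0^r|(1-\cosh v/\cosh r)^{(n-3)/2}-1|\,dv$ is bounded for $r\ge1$. Hence, uniformly in real $\lambda$,
$$
e^{\rho r}\varphi_\lambda(r)=b(r)\Big\{\frac{\sin\lambda r}{\lambda}+O(1)\Big\},
$$
where $b(r)$ has a positive limit as $r\to\infty$.

Take $\kappa=\rho+\varepsilon$ and $\lambda=\varepsilon y$ with $y>0$, and substitute $r=u/\varepsilon$ in $\varepsilon^{\nu+3/2}\hat f(\lambda)$. The integrand is dominated by $C(1+u)^{\nu+1/2}e^{-u}$. As $\varepsilon\to0$ the limit is a positive multiple of
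$$
\int_0^\infty u^{\nu-1/2}e^{-u}\sin(yu)\,du=\Gamma(\nu+\tfrac12)(1+y^2)^{-(2\nu+1)/4}\sin\{(\nu+\tfrac12)\arctan y\}.
$$
Since $\nu+\frac12>2$, this is negative for some $y$. Lemma 2 then shows that $f$ is not valid for all sufficiently small $\varepsilon$. ∎

### S.2.5 Proof of Theorem 2

By Lemma 1, $M_\nu(a\,\cdot)$ is valid on $\mathcal P_2$ if and only if $M_{\nu+1/2}(\kappa\,\cdot)$ is valid on $\mathbb H^2$ for all $\kappa\ge\sqrt2a$. If $\nu\le1$, Theorem 1(a) shows that this means $\sqrt2a\ge1/2$. If $\nu>1$, Theorem 1(b) shows that it requires $\sqrt2a\ge1/2+\varepsilon_0$. ∎

### S.2.6 Proofs of Proposition 2 and Corollary 1

We have $g_t(r)=\sqrt{t/\pi}\;i^{-1}\int_{\operatorname{Re}q=1}e^{tq^2-qr}dq$. Proposition 1 with $n=2$ and Fubini's theorem give
$$
\hat g_t(\lambda)=\sqrt{t/\pi}\;\frac1i\int_{\operatorname{Re}q=1}e^{tq^2}qG(q,\lambda)\,dq .
$$
Move the contour to the imaginary axis, which Stirling's formula permits. The only poles crossed are the simple poles $q=\frac12\pm i\lambda$, where $qG$ has residues $c(\pm\lambda)/2$. They contribute the first term of (6).

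Applying the reflection formula to the two gamma functions in the denominator of (5) gives
$$
G(q,\lambda)=\frac{\cosh\pi\lambda+\sin\pi q}{16\pi^2}\prod_{\pm,\pm}\Gamma\Big(-\frac14+\frac{\pm q\pm i\lambda}2\Big).
$$
The product of four gamma functions is even in $q$. Therefore
$$
i\xi\{G(i\xi,\lambda)-G(-i\xi,\lambda)\}=-\frac{A(\xi,\lambda)}{8\pi^2},
$$
and the imaginary axis contributes the second term of (6).

For $\lambda\ge1$ we have $|c(\lambda)|^2=\coth(\pi\lambda)/(\pi\lambda)\le1$. By Stirling's formula, $|\Gamma(-\frac14+iv)|^2$ is at least a positive constant times $(1+|v|)^{-3/2}e^{-\pi|v|}$. So for $1\le\xi\le\lambda$, the function $A(\xi,\lambda)$ is at least a positive constant times $\lambda^{-3}e^{-\pi(\lambda-\xi)}$. Since $A\ge0$ everywhere, (7) follows.

For Corollary 1, Theorem 2 shows that $a\ge1/(2\sqrt2)$ is necessary. Assume this, and let $\kappa>\sqrt2a$. Integrate (6) against $t^{\nu-1/2}e^{-\kappa^2t}dt$. By (2) and Lemma 2, the stated inequality for all $\lambda>0$ is equivalent to validity of $M_{\nu+1/2}(\kappa\,\cdot)$ on $\mathbb H^2$. Lemma 1 and a pointwise limit at $\kappa=\sqrt2a$ finish the proof. ∎

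### S.2.7 Proof of Proposition 3

Write $x=x^{(k)}$ and $y=x^{(k-1)}$, which interlace. For $i\le j$ we have $|x_i-y_j|\le x_i-x_{j+1}$. For $i>j$ we have $|x_i-y_j|\le x_j-x_i$. Since $S$ is even and increasing on $[0,\infty)$, it follows that $\prod_{i,j}S(x_i-y_j)\le J(X_k)^2$. Hence $B\ge1$.

We use the Dixon–Anderson density (Anderson, 1991; Forrester, 2010, Section 4.2). Suppose that an orthogonally invariant symmetric random matrix has the fixed simple spectrum $x_1>\dots>x_k$. Then the spectrum $y$ of its leading block of order $k-1$ has density
$$
\frac{\Gamma(k/2)}{\pi^{k/2}}\prod_{i<j}(y_i-y_j)\prod_{i,j}|x_i-y_j|^{-1/2} \tag{S.13}
$$
on the interlacing region. The block is again orthogonally invariant, so the successive spectra form a Markov chain.

Fix $X$ with simple spectrum. We compare two chains with the same starting point. The first consists of the spectra of the leading blocks of $OXO^\top$. The second consists of the logarithms of the spectra of the leading blocks of $Oe^XO^\top$. Use (S.13) and the identity $|e^u-e^v|=e^{(u+v)/2}|u-v|S(u-v)$. The transition density of the second chain, divided by that of the first, is then
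$$
\exp\Big\{\frac k4\sum_jy_j-\frac{k-1}4\sum_ix_i\Big\}\prod_{i<j}S(y_i-y_j)\prod_{i,j}S(x_i-y_j)^{-1/2}.
$$

Let $h_k$ be the sum of the entries at level $k$ minus the sum at level $k-1$. Multiplying over $k=2,\dots,d$, the likelihood ratio of the two chains is
$$
\exp\Big(\sum_j\delta_jh_j\Big)\frac{B}{J(X)},
$$
where $B$ is evaluated on the array. In the second chain $h_j=\log(\Delta_j/\Delta_{j-1})$, and in the first chain $h_j=(OXO^\top)_{jj}$. Thus (4) becomes
$$
J(X)\varphi_\lambda(e^X)=E_O\big\{e^{i\langle\Lambda,OXO^\top\rangle}B(OXO^\top)\big\}.
$$
Multiply by $g_s(|X|)$ and integrate over $\mathcal V$. The integral converges absolutely by (S.3), and orthogonal invariance gives (9). ∎

### S.2.8 Proof of Proposition 4

Let $Y$ be real diagonal with $|Y|\le R$. In the integrand of (9), write $B=e^F$ and $|X|^2=\operatorname{tr}X^2$, and replace $X$ by $X+\zeta Y$. By Lemma 3, and (S.3) in particular, the integral is holomorphic in $\zeta$ on the strip $|\operatorname{Im}\zeta|\,|Y|<\sqrt2\,\pi$. It is constant for real $\zeta$, hence constant on the strip. Taking $\zeta=i$ gives
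$$
\gamma_{d,s}(\lambda)=e^{|Y|^2/(4s)-\langle\Lambda,Y\rangle}\,E\exp\Big\{i\Big\langle\Lambda-\frac Y{2s},X\Big\rangle+F(X+iY)\Big\},\qquad X=\sqrt{2s}\,\Xi .
$$

For (a), take $Y=2s\Lambda$ and apply Lemma 4.

For (b), take $Y=y\Lambda/|\lambda|$ with $y$ the maximizer in $Q_\lambda(s)$, or $Y=0$ if $\lambda=0$. Gaussian concentration gives $Ee^{b|\Xi|}\le e^{b\sqrt N+b^2/2}$ for $b\ge0$. By (S.3), the expectation above has modulus at most
$$
\exp\big(Cd^{3/2}+Cd^{5/2}\sqrt s+Cd^3s\big).
$$
Since $2d^{5/2}\sqrt s\le d^{3/2}+d^{7/2}s$, part (b) follows. ∎

### S.2.9 Proof of Theorem 3

All limits are taken as $p\to\infty$, uniformly in $d\ge2$ and $\nu>0$. Since $d^2\le4p$,
$$
d^{3/2}=o(p),\qquad \beta:=Cd^{7/2}=o(p^2), \tag{S.14}
$$
where $C$ is the constant in Proposition 4.

**Upper bound.** Fix $0<R<\sqrt2\,\pi$ and $\theta>1$, and put $a=\theta p/R$. It suffices to show that $M_\nu(a\,\cdot)$ is valid for large $p$. We apply Proposition 4 with $K=4R^2$. For large $p$ we have $a^2>\beta$, so Proposition 4(b) at $\lambda=0$ verifies the hypothesis of Lemma 2. By (2), the spherical transform of the Matérn function is a positive multiple of
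$$
\mathcal I(\lambda)=\int_0^\infty s^pe^{-a^2s}\gamma_{d,s}(\lambda)\,\frac{ds}s .
$$
This is real, because $B$ is even. Define
$$
\Phi(s)=p\log s-a^2s-Q_\lambda(s),\qquad s_*=\frac p{a^2+|\lambda|^2}.
$$
We split the integral at $\theta s_*$.

For $s\le\theta s_*$ we have
$$
2s|\lambda|\le\frac{\theta p}{a}=R,\qquad s\le\frac{\theta p}{a^2}\le\frac{R^2}p .
$$
On this range $Q_\lambda(s)=s|\lambda|^2$, and Proposition 4(a) applies for large $p$. The integrand is therefore positive there. For $s\le s_*$ we also have $\Phi(s)\ge\Phi(s_*)+p\log(s/s_*)$. Hence
$$
\int_0^{\theta s_*}s^pe^{-a^2s}\gamma_{d,s}(\lambda)\,\frac{ds}s\ \ge\ \frac1p\,e^{\Phi(s_*)-Cd}=e^{\Phi(s_*)-o(p)}. \tag{S.15}
$$

For $s\ge\theta s_*$, direct differentiation gives
$$
s\Phi'(s)=p-a^2s-\min\Big(s|\lambda|^2,\ \frac{R^2}{4s}\Big).
$$
On this range $(a^2+|\lambda|^2)s\ge\theta p$. Also $a^2s+R^2/(4s)\ge aR=\theta p$. Thus $s\Phi'(s)\le p-\max(\theta p,a^2s)$, and
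$$
s\{\Phi'(s)+\beta\}\le p-(1-\beta/a^2)\theta p\le-1
$$
for large $p$. Proposition 4(b) now gives
$$
\int_{\theta s_*}^\infty s^pe^{-a^2s}|\gamma_{d,s}(\lambda)|\,\frac{ds}s\le\exp\{\Phi(\theta s_*)+\beta\theta s_*+Cd^{3/2}\}. \tag{S.16}
$$

We have $\Phi(\theta s_*)=\Phi(s_*)-p(\theta-1-\log\theta)$ and $\beta s_*\le p\beta/a^2=o(p)$. Since $\theta-1-\log\theta>0$, the right side of (S.16) is smaller than that of (S.15) for large $p$. All the error terms are uniform in $\lambda$. Hence $\mathcal I(\lambda)>0$ for every $\lambda$, and Lemma 2 gives validity.

**Lower bound.** Fix $0<\theta<1$ and put $a=\theta p/(\sqrt2\,\pi)$. Validity persists when $a$ increases, so it suffices to show that $M_\nu(a\,\cdot)$ is not valid for large $p$. Suppose that it is valid.

The block diagonal matrices with blocks in $\mathcal P_2^1$ and $\mathcal P_{d-2}$ form an isometric copy of the product of these two spaces. Let $N'=(d-1)(d-2)/2$ and $\sigma(s)=\gamma_{d-2,s}(0)$, with $\sigma=1$ when $d=2$. Proposition 3 and Proposition 4(b), the latter with $R=K=1$, give
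$$
1\le\sigma(s)\le\exp(Cd^{3/2}+\beta s). \tag{S.17}
$$

We claim that
$$
f(r)=\int_0^\infty s^{\nu+N'/2-1}e^{-a^2s}\sigma(s)\,g_{s/2}(r)\,ds
$$
is valid on $\mathbb H^2$. For $d=2$ this follows by restriction. For $d\ge3$, fix points of $\mathbb H^2$ with mutual distances $r_{jk}$, and real weights $c_j$. The function
$$
u\mapsto\sum_{j,k}c_jc_kM_\nu\Big(a\sqrt{2r_{jk}^2+u^2}\Big)
$$
is valid on $\mathcal P_{d-2}$. By (S.17) and $a^2>\beta$, Lemma 2 applies to it, so its transform at zero is nonnegative. By (2), that transform is a positive multiple of $\sum_{j,k}c_jc_kf(r_{jk})$. This proves the claim.

On $\mathbb H^2$ we have $\hat g_t(0)\le C\sqrt t\,e^t$. Since $a^2>\beta+1$ for large $p$, Lemma 2 applies to $f$ and gives $\hat f\ge0$. Put
$$
p'=\nu+\frac{N'+1}2=p-d+1 .
$$
Integrate (7), with $t=s/2$, against the mixing density of $f$, and use both sides of (S.17). After cancelling $\Gamma(p')$ we obtain, for every $\lambda\ge1$,
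$$
c_2\lambda^{-3}\int_1^\lambda\frac{e^{-\pi(\lambda-\xi)}}{(a^2+\xi^2/2)^{p'}}\,d\xi\ \le\ \frac{c_1e^{Cd^{3/2}}}{(a^2+\lambda^2/2-\beta-1/8)^{p'}}. \tag{S.18}
$$

Choose $\eta>0$, depending only on $\theta$, such that $\log(1+\eta)>\theta\eta$. Put $b=\sqrt2a=\theta p/\pi$ and $\lambda=(1+\eta)b$. Keeping only $b-1\le\xi\le b$, the left side of (S.18) is at least
$$
c_2\lambda^{-3}e^{-\pi(\eta b+1)}b^{-2p'}.
$$
On the right side, (S.14) gives, for large $p$,
$$
a^2+\frac{\lambda^2}2-\beta-\frac18=b^2\Big(1+\eta+\frac{\eta^2}2\Big)-\beta-\frac18\ \ge\ b^2(1+\eta).
$$
Taking logarithms in (S.18) therefore yields
$$
p'\log(1+\eta)\le\theta\eta\,p+o(p).
$$
Since $p'/p\to1$, this contradicts the choice of $\eta$ once $p$ is large. ∎
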